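\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Self-dual codes with many words of minimum weight]{Self-dual codes with exponentially many words of minimum weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over every finite field there are self-dual codes on the Gilbert--Varshamov bound whose number of minimum weight words is exponential in the length. In the binary case they can be taken doubly even. Thus the conjecture of Kalai and Linial, known to be false for general linear codes, fails for self-dual codes too. Over large nonprime fields we obtain self-dual codes of length $n$ beyond the Gilbert--Varshamov bound with $2^{(1-\varepsilon)n}$ words of minimum weight. The base $2$ is best possible.
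\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $q$ is a power of a prime $p$, and a code of length $n$ is a subspace $C$ of $\Fq^n$. We write $\wt(x)$ for the number of nonzero coordinates of a vector $x$, and $d(C)$ for the least weight of a nonzero word of $C$. The quantity studied in this paper is the kissing number
$$\kappa(C)=|\{x\in C:\wt(x)=d(C)\}|.$$
Two words of minimum weight with the same support are proportional, so
\begin{equation}\label{eq:upper}
\kappa(C)\le (q-1)\binom{n}{d(C)}\le (q-1)\,2^n .
\end{equation}

Orthogonality always refers to the form $\langle x,y\rangle=\sum x_iy_i$. A vector $x$ is isotropic if $\langle x,x\rangle=0$. The code $C$ is self-orthogonal if $C\subseteq C^\perp$ and self-dual if $C=C^\perp$. We call a length $n$ \emph{admissible} if it is even and, when $q\equiv 3\pmod 4$, divisible by $4$. These are the lengths for which self-dual codes exist \cite{Pl}. A binary code is doubly even if all its weights are divisible by $4$; doubly even self-dual codes exist exactly when $8\mid n$.

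Let $H_q$ be the $q$-ary entropy function,
$$H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta),$$
and define $\delta_q\in(0,1-1/q)$ by $H_q(\delta_q)=1/2$. This is the Gilbert--Varshamov distance at rate $1/2$; for instance $0.11<\delta_2<0.111$. Self-dual codes reach it \cite{MST,PP}, and over large nonprime fields they exceed it \cite{St06,BS}.

Kalai and Linial \cite{KL} conjectured that $\kappa(C)$ is always subexponential in $n$. Ashikhmin, Barg and Vl\u adu\c t \cite{ABV} disproved this by means of algebraic geometry codes. Their binary examples have small rate, and the best exponent they obtain is $\log_2\kappa(C)\approx 0.0019\,n$. For self-dual codes the question has, as far as we know, remained open. The natural candidates do not decide it. Extremal doubly even self-dual codes would have exponentially many words of minimum weight \cite{MS}, but they do not exist in large lengths \cite{Zh}. Self-dual Reed--Muller codes have only $\exp(O(\log^2 n))$ such words.

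Our aim is to answer the question over every finite field, and to do so without giving up minimum distance. We use two constructions. In the first, a small self-orthogonal code with many light words is enlarged to a self-dual code in such a way that no new light word appears. In the second, the light words lie in a large code that contains its dual, and we pass to a self-dual subcode that keeps many of them. The results are as follows.

\begin{theorem}\label{thm:A}
For every prime power $q$ there are a positive integer $w$ and constants $c,c_0>0$ with the following property. If $n$ is admissible and $d$ is a multiple of $w$ with
$$c_0\le d\le \delta_q n-c_0,$$
then there is a self-dual code $C\subseteq\Fq^n$ with $d(C)=d$ and $\kappa(C)\ge 2^{cd}$.

For $q=2$ one can take $w=24$ and $c=1/30$, and $C$ can be chosen doubly even whenever $8\mid n$.
\end{theorem}

In particular, in every large length $n$ divisible by $8$ there is a doubly even self-dual code with $d(C)\ge 0.11\,n$ and $\kappa(C)\ge 2^{0.0036\,n}$. This exponent is larger than the one in \cite{ABV}, where no duality condition is imposed.

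A nonprime $q$ can be written as $q=\ell^r$, with $r=2$ or $r\ge3$ odd. For such a representation put
\begin{equation}\label{eq:gamma}
\gamma=\frac12\Bigl(\frac1{\ell^{\lceil r/2\rceil}-1}+\frac1{\ell^{\lfloor r/2\rfloor}-1}\Bigr)\le\frac1{q^{1/3}-1}.
\end{equation}

\begin{theorem}\label{thm:B}
Let $q$ be nonprime with $\gamma<1/6$. There are self-dual codes $C_i$ over $\Fq$ of lengths $n_i\to\infty$ such that
$$\liminf_{i\to\infty}\frac{d(C_i)}{n_i}\ge\frac12-3\gamma,\qquad
\liminf_{i\to\infty}\frac{\log_2\kappa(C_i)}{n_i}\ge 1-4\gamma\log_2q .$$
\end{theorem}

As $q\to\infty$ the second bound tends to $1$, which is optimal by \eqref{eq:upper}. The first bound exceeds $\delta_q$ for all large $q$.

\section{Selecting a self-dual extension}\label{sec2}

In this section we estimate how often a given vector lies in a self-dual code containing a fixed self-orthogonal code. Counts of this kind go back to \cite{MST,PP}; we include a proof in the form that we need.

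Put $\one=(1,\dots,1)$. For a self-orthogonal code $C$ of admissible length, let $C^+=C$ if $q$ is odd and $C^+=C+\Fq\one$ if $q$ is even. Everything in this section has a \emph{doubly even version}. In that version $q=2$ and $8\mid n$, all self-orthogonal and self-dual codes are understood to be doubly even, and ``isotropic'' means ``of weight divisible by $4$''.

\begin{theorem}\label{thm:prob}
Let $C\subseteq\Fq^n$ be self-orthogonal, with $n$ admissible, and put $m=n/2-\dim C$. Then $C$ is contained in a self-dual code. If $\widetilde C$ is chosen uniformly among all self-dual codes containing $C$, then
\begin{enumerate}
\item $\Pr(x\in\widetilde C)\ge\frac12q^{-m}$ for every isotropic $x\in C^\perp$;
\item $\Pr(x\in\widetilde C)\le q^{2-m}$ for every $x\notin C^+$.
\end{enumerate}
The doubly even version holds as well.
\end{theorem}

The proof uses Witt's theorem \cite[Chapter 7]{Ta}. It says that in a finite-dimensional space with a nondegenerate alternating form, or with a quadratic form whose polar form is nondegenerate, every isometry between subspaces extends to an isometry of the whole space.

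\begin{proof}
If $q$ is even, then $\langle x,x\rangle=\langle x,\one\rangle^2$. Hence $C^+$ is self-orthogonal, every self-dual code contains $\one$, and every isotropic vector of $C^\perp$ lies in $(C^+)^\perp$. For any $q$ put $V=(C^+)^\perp/C^+$. Its dimension is $2\mu$, with $\mu\in\{m-1,m\}$.

Suppose that $q$ is even and that we are not in the doubly even version. Then $V$ is symplectic, and the codes $\widetilde C$ correspond to its Lagrangian subspaces. Each of these contains $q^\mu-1$ of the $q^{2\mu}-1$ nonzero vectors, and the isometry group is transitive on nonzero vectors. So a given nonzero vector of $V$ lies in a random Lagrangian with probability $1/(q^\mu+1)$.

In the remaining cases $V$ carries a nondegenerate quadratic form. It is induced by $\langle x,x\rangle$ on $\Fq^n$ if $q$ is odd, and by $\wt(x)/2\bmod 2$ on $\one^\perp/\F_2\one$ in the doubly even version. Since self-dual codes of length $n$ exist, this ambient space has a totally singular subspace of half its dimension. By Witt's theorem every totally singular subspace lies in such a subspace, so $V$ is hyperbolic. The codes $\widetilde C$ correspond to the totally singular subspaces of $V$ of dimension $\mu$. There are $(q^\mu-1)(q^{\mu-1}+1)$ nonzero singular vectors, and the isometry group permutes them transitively. Each therefore lies in a random such subspace with probability $1/(q^{\mu-1}+1)$.

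In all cases, $\Pr(x\in\widetilde C)$ equals $1$ for $x\in C^+$. It equals $1/(q^\nu+1)$, with $m-2\le\nu\le m$, for isotropic $x\in C^\perp\setminus C^+$. For all other $x$ it is $0$. Both assertions follow.
\end{proof}

Write $W_C(t)=\sum_{x\in C}t^{\wt(x)}$ for the weight enumerator, and set
$$\theta=1-\frac{q\,\delta_q}{q-1}\in(0,1).$$
A bound on the single number $W_C(\theta)$ allows us to extend $C$ all the way up to the Gilbert--Varshamov distance.

\begin{corollary}\label{cor:extend}
There is a constant $c_1=c_1(q)$ with the following property. Let $C\subseteq\Fq^n$ be self-orthogonal, with $n$ admissible, and let $d\le\delta_qn-c_1$. Assume that $W_C(\theta)\le2$ and that all words of $C^+\setminus C$ have weight greater than $d$. Then there is a self-dual code $\widetilde C\supseteq C$ in which every word of weight at most $d$ belongs to $C$. The doubly even version holds as well.
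\end{corollary}

\begin{proof}
Put $t=\delta_q/((q-1)(1-\delta_q))$, so that $0<t<1$. We have
$$1+(q-1)t=\frac1{1-\delta_q},\qquad \frac{1-t}{1+(q-1)t}=\theta,$$
and the definition of $\delta_q$ gives $t^{-\delta_qn}(1-\delta_q)^{-n}=q^{n/2}$.

Let $Y$ be the set of words of weight at most $d$ in $C^\perp\setminus C$, and let $m=n/2-\dim C$. The MacWilliams identity yields
$$|Y|\le t^{-d}\,W_{C^\perp}(t)=\frac{t^{-d}(1-\delta_q)^{-n}}{|C|}\,W_C(\theta)
\le 2\,t^{\delta_qn-d}q^m .$$
By assumption $Y$ does not meet $C^+$. By Theorem~\ref{thm:prob}(2), the expected size of $Y\cap\widetilde C$ is at most $2q^2t^{c_1}$. This is less than $1$ once $c_1$ is large, and then some $\widetilde C$ avoids $Y$.
\end{proof}

\section{Algebraic geometry codes with many light words}\label{sec3}

Our reference for function fields is \cite{St}. For a function field $F$ with full constant field $\Fq$ we use the following notation.

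\medskip
\begin{tabular}{ll}
$g$, $h$ & the genus and the class number of $F$,\\
$(f)$, $(\omega)$ & the divisors of a function $f$ and of a differential $\omega$,\\
$A\sim B$ & linear equivalence of divisors,\\
$L(G)$ & the Riemann--Roch space of the divisor $G$.
\end{tabular}
\medskip

\noindent The Hasse--Weil theorem gives
\begin{equation}\label{eq:h}
h\le(\sqrt q+1)^{2g}.
\end{equation}

We identify a set of rational places with the sum of its elements. Let $D$ be a set of $N$ rational places, and let $G$ be a divisor whose support avoids $D$. The code $C_L(D,G)$ consists of the vectors $(f(P))_{P\in D}$ with $f\in L(G)$. Its nonzero words have weight at least $N-\deg G$. Suppose that $S\subsetneq D$ and $S\sim G$. Then a function with divisor $S-G$ gives a word whose zero set is exactly $S$, and this word attains the bound.

If $\omega$ is a differential with a simple pole of residue $1$ at every place of $D$, then by \cite[Proposition 2.2.10]{St}
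\begin{equation}\label{eq:dual}
C_L(D,G)^\perp=C_L\bigl(D,\,D+(\omega)-G\bigr).
\end{equation}

The next lemma is the pigeonhole argument of \cite{ABV}.

\begin{lemma}\label{lem:abv}
If $F$ has at least $N$ rational places and $1\le e<N$, then there is a code of length $N$ and minimum distance $e$ with at least $\binom Ne/h$ words of weight $e$.
\end{lemma}

\begin{proof}
Let $D$ be a set of $N$ rational places. There are $h$ divisor classes of degree $N-e$, so one of them contains at least $\binom Ne/h$ subsets of $D$. By weak approximation this class contains a divisor $G$ whose support avoids $D$. Take $C_L(D,G)$.
\end{proof}

This argument cannot be applied directly to self-dual codes, because the natural condition $2G=D+(\omega)$ leaves no freedom to choose a popular class. We therefore let $G$ be larger by about $g$. The code then only contains its dual, and its light words need not be isotropic. We correct this by deleting a bounded number of coordinates.

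\begin{lemma}\label{lem:puncture}
Let $x\in\Fq^N$ have weight at least $3q^2$. There is a set $T$ of at most $4q$ nonzero coordinates of $x$ whose deletion leaves an isotropic vector. If $q$ is odd, we can also arrange that $4$ divides $N-|T|$.
\end{lemma}

\begin{proof}
Some nonzero value occurs in at least $3p$ coordinates of $x$. Set aside $3p$ such coordinates. The sum of $x_i^2$ over any $p$ of them is zero.

Among any $q$ elements of $\Fq$ there is a nonempty subfamily with sum zero, as one sees by comparing partial sums. Starting from the remaining nonzero coordinates, we repeatedly discard a nonempty set on which the $x_i^2$ add up to zero. We end with a set $T_0$ satisfying
$$|T_0|<q,\qquad \sum_{i\in T_0}x_i^2=\langle x,x\rangle .$$
Let $T$ be $T_0$ together with $0$, $p$, $2p$ or $3p$ of the coordinates set aside. Each choice leaves an isotropic vector, and $|T|<q+3p\le4q$. If $p$ is odd, the four choices give all residues of $N-|T|$ modulo $4$.
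\end{proof}

\begin{theorem}\label{thm:ag}
Let $D$ be a set of $N$ rational places of $F$, and let $\omega$ have a simple pole of residue $1$ at each of them. Let $A$ be a divisor whose support avoids $D$, with $2A\ge D+(\omega)$. Put
$$s=\deg A+g,\qquad m_0=s-\frac{N+g}2+2q+2,$$
and assume that $N-s-g\ge3q^2$. Then there is a self-dual code $\widetilde C$ of length at most $N+1$ with
$$d(\widetilde C)\ge N-s-g-4q,\qquad
\kappa(\widetilde C)\ge\frac{\binom Ns}{2^{g+1}\,h\,(N+1)^{4q}\,q^{m_0}} .$$
\end{theorem}

\begin{proof}
\emph{Step 1: the divisor.} For each $S\subseteq D$ with $|S|=s$, the class of $S-A$ has degree $g$. By the Riemann--Roch theorem it contains an effective divisor. Hence there is an effective divisor $E$ of degree $g$ such that $S\sim A+E$ for at least $\binom Ns/h$ sets $S$.

Let $U=D\cap\supp E$, so that $|U|\le g$. A proportion at least $2^{-g}$ of these sets $S$ have the same intersection $U_0$ with $U$. Put
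$$G=A+E-U_0,\qquad D_1=D\setminus U .$$
Then $A\le G\le A+E$, and the support of $G$ avoids $D_1$. The sets $S\setminus U_0$ are contained in $D_1$ and equivalent to $G$. They give at least $\binom Ns/(2^gh)$ words of $C_L(D_1,G)$ with distinct zero sets, each of weight
$$|D_1|-\deg G\ge N-g-s\ge3q^2 .$$

\emph{Step 2: isotropy.} Apply Lemma~\ref{lem:puncture} to each of these words. There are at most $(N+1)^{4q}$ possibilities for $T$, so one set $T\subseteq D_1$ serves for at least
$$M=\frac{\binom Ns}{2^g\,h\,(N+1)^{4q}}$$
of them. Put
$$D_2=D_1\setminus T,\qquad n_2=|D_2|,\qquad C=C_L(D_2,G),\qquad d=n_2-\deg G .$$
Then $n_2\ge N-g-4q$ and $d\ge N-s-g-4q>0$. Only nonzero coordinates were deleted from the chosen words. So $C$ has minimum distance $d$ and contains a set $X$ of at least $M$ isotropic words of weight $d$.

Moreover
$$D_2+(\omega)\le D+(\omega)\le2A\le2G,$$
so \eqref{eq:dual} shows that $C^\perp\subseteq C$. Since $\deg A\ge N/2+g-1$, we have $s\ge 2g-1$. Therefore
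$$\dim C\le\dim L(A+E)=s+1-g .$$

\emph{Step 3: the self-dual code.} If $q$ is even and $n_2$ is odd, append a zero coordinate to the words of $C^\perp$ and of $X$, and put $n=n_2+1$. Otherwise put $n=n_2$. In both cases $n$ is admissible. Let $C_0\subseteq\Fq^n$ be the self-orthogonal code obtained in this way from $C^\perp$. Then
$$\frac n2-\dim C_0\le\dim C-\frac{n_2}2+\frac12\le m_0 .$$
The words of $X$ are isotropic and lie in $C_0^\perp$. By Theorem~\ref{thm:prob}(1), some self-dual code $\widetilde C\supseteq C_0$ contains at least $\frac12Mq^{-m_0}$ of them, and in particular at least one.

The first $n_2$ coordinates of any word of $\widetilde C$ form a word of $C$. For a nonzero word they cannot all vanish, because a vector of weight $1$ is not isotropic. Thus $d(\widetilde C)=d$, and the theorem follows.
\end{proof}

\section{Self-dual codes on the Gilbert--Varshamov bound}\label{sec4}

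To obtain codes of every admissible length we need curves whose genera are not too far apart. Let $Q$ be a square prime power. Shimura curves provide function fields over $\F_Q$ of genera $g_i\to\infty$, with $g_{i+1}/g_i\to1$, that have at least $(\sqrt Q-1)(g_i-1)$ rational places; see \cite[Section 3.3]{EHKPWZ}. Consequently, for every $N$ there is a function field over $\F_Q$ with at least $N$ rational places and
\begin{equation}\label{eq:dense}
g\le\frac{N}{\sqrt Q-1}+o(N)\qquad(N\to\infty).
\end{equation}

As in \cite{ABV}, we concatenate the codes of Lemma~\ref{lem:abv} with a fixed inner code. We randomize the inner encoding in each position, a device due to Thommesen \cite{Th}. This allows inner codes with more than one nonzero weight.

\begin{theorem}\label{thm:concat}
Let $I\subseteq\Fq^b$ be a self-orthogonal code of even dimension $r\ge2$, and put $Q=q^r$, $w=d(I)$ and $\tau=\kappa(I)$. Suppose that $0<\alpha<1$ and that
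\begin{enumerate}
\item $b\,\delta_q\le\alpha w$;
\item $1+Q\theta^w<Q^\alpha$;
\item if $q$ is even, then $\wt(y+\lambda\one)>b\,\delta_q$ for all $y\in I$ and $\lambda\in\Fq^\times$.
\end{enumerate}
Put
$$\Phi=H_2(\alpha)+\alpha\log_2\frac{\tau}{Q-1}-\frac{2\log_2(\sqrt Q+1)}{\sqrt Q-1},$$
and let $0<c<\Phi/(\alpha w)$. Then the first assertion of Theorem~\ref{thm:A} holds with these $w$ and $c$ and a suitable $c_0$. If $q=2$, $I$ is doubly even and $8\mid n$, the resulting code can be chosen doubly even.
\end{theorem}

\begin{proof}
Let $c_0\le d\le\delta_qn-c_0$, where $c_0\ge c_1$ will be taken large. Write $d=we$ and $N=\lfloor e/\alpha\rfloor$. By (1),
$$bN\le \frac{bd}{\alpha w}\le \frac d{\delta_q}\le n .$$
Lemma~\ref{lem:abv}, together with \eqref{eq:h} and \eqref{eq:dense} over $\F_Q$, gives a code $B\subseteq\F_Q^N$ with $d(B)=e$ and
$$\log_2\kappa(B)\ge\Bigl(H_2(\alpha)-\frac{2\log_2(\sqrt Q+1)}{\sqrt Q-1}-o(1)\Bigr)N .$$
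Here and below $o(1)$ refers to $d\to\infty$ and does not depend on $n$.

Fix an $\Fq$-linear bijection $\varphi:\F_Q\to I$. For $a_1,\dots,a_N\in\F_Q^\times$ let
$$C=\bigl\{(\varphi(a_1x_1),\dots,\varphi(a_Nx_N),0,\dots,0):x\in B\bigr\}\subseteq\Fq^n .$$
This code lies in a direct sum of copies of $I$. So it is self-orthogonal, and it is doubly even if $I$ is. Its nonzero words have weight at least $we=d$.

Choose the $a_i$ independently and uniformly. A word of weight $e$ in $B$ is mapped to a word of weight exactly $d$ with probability $(\tau/(Q-1))^e$. Hence for some choice of the $a_i$ we have $d(C)=d$ and
$$\log_2\kappa(C)\ge(\Phi-o(1))N\ge cd,$$
provided that $c_0$ is large. Fix such a choice.

It remains to check the hypotheses of Corollary~\ref{cor:extend}. By the Singleton bound, at most $Q^{j-e+1}$ words of $B$ are supported in a given set of $j\ge e$ positions. Using $e\ge\alpha N$ we get
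$$W_C(\theta)\le1+\sum_{j\ge e}\binom NjQ^{j-e+1}\theta^{wj}
\le1+Q\Bigl(\frac{1+Q\theta^w}{Q^\alpha}\Bigr)^N .$$
By (2) this is at most $2$ when $c_0$ is large. If $q$ is even, (3) shows that every word of $C^+\setminus C$ has weight greater than $\delta_qn$; note that its last $n-bN$ coordinates are all nonzero. If $q$ is odd, there are no such words.

The corollary now gives a self-dual code $\widetilde C\supseteq C$, doubly even in the case described, with $d(\widetilde C)=d$ and $\kappa(\widetilde C)=\kappa(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For arbitrary $q$, choose an even $r$ with $Q=q^r\ge64$. Evaluate the linear forms on $\Fq^r$ at all $Q$ points, and repeat the resulting words $k$ times, where $p\mid k$. This gives a self-orthogonal code $I$ with
$$b=kQ,\qquad w=(1-1/q)\,b,\qquad \tau=Q-1 .$$
Take $\alpha=1/2$. Since $H_q$ is strictly concave, with $H_q(0)=0$ and $H_q(1-1/q)=1$, we have $\delta_q<(1-1/q)/2$. This gives (1). Choosing $k$ so large that $Q\theta^w\le1$ gives (2). A nonzero linear form takes all values equally often, so $\wt(y+\lambda\one)\ge(1-1/q)b$ for $y\in I$ and $\lambda\neq0$. This gives (3). Finally
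$$\Phi=1-\frac{2\log_2(\sqrt Q+1)}{\sqrt Q-1}>0$$
because $Q\ge64$. So Theorem~\ref{thm:concat} applies.

For $q=2$ we use a better inner code. An elliptic quadric in $\mathbb P^3(\F_4)$ has $17$ points. Of the $85$ planes, $17$ meet it in one point and $68$ meet it in five points. Evaluating linear forms at representatives of the $17$ points gives a quaternary code of dimension $4$. It has $204$ words of weight $12$ and $51$ words of weight $16$.

Now replace each symbol by its image under an $\F_2$-linear bijection from $\F_4$ to the even weight code of length $3$. This doubles all weights. We obtain a binary code $I$ with nonzero weights $24$ and $32$, hence doubly even and self-orthogonal, with
$$b=51,\qquad Q=256,\qquad w=24,\qquad \tau=204 .$$
Take $\alpha=5/16$. Condition (1) holds because $51\,\delta_2<5.7<7.5=\alpha w$. Since $\theta<0.78$, we have $Q\theta^w<0.66$, while $Q^\alpha>5$; so (2) holds. Condition (3) holds because $51-32>5.7$. Lastly,
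$$\Phi=H_2\Bigl(\frac5{16}\Bigr)+\frac5{16}\log_2\frac45-\frac{2\log_217}{15}
>0.8960-0.1007-0.5450=0.2503 .$$
Therefore $\Phi/(\alpha w)>1/30$.
\end{proof}

\begin{remark}
If self-duality is not required, we can omit the extension, take $n=51N$, and use $\alpha=4/9$. Then
$$\Phi=\log_2\frac95-\frac{2\log_217}{15}>0.302 .$$
This gives doubly even binary codes with $\kappa(C)\ge2^{0.0059\,n}$, about three times the exponent of \cite{ABV}.
\end{remark}

\section{Self-dual codes beyond the Gilbert--Varshamov bound}\label{sec5}

Theorem~\ref{thm:ag} is strongest when $2A$ is close to $D+(\omega)$. Bassa and Stichtenoth \cite{BS} showed that this can be arranged in a Galois tower whose ramification indices tend to infinity. We use their argument with the following towers. They are due to Stichtenoth \cite[Theorem 1.7]{St06} for $r=2$, and to Bassa, Beelen, Garcia and Stichtenoth \cite[Theorem 1.1]{BBGS} for odd $r$; see also \cite[Section 4]{BS}.

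\begin{theorem}\label{thm:tower}
Let $q=\ell^r$ with $r=2$ or $r\ge3$ odd, and let $\gamma$ be as in \eqref{eq:gamma}. There are function fields $\Fq(z)=F_0\subseteq F_1\subseteq\cdots$, all with full constant field $\Fq$, such that
\begin{enumerate}
\item each $F_i/F_0$ is Galois, and $N_i=[F_i:F_0]\to\infty$;
\item the zero of $z-1$ splits completely in each $F_i$;
\item only finitely many places of $F_0$ ramify in the tower, the pole of $z$ is one of them, and the ramification index of each of them tends to infinity;
\item the genera satisfy $\limsup g(F_i)/N_i\le\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F=F_i$ and $N=N_i$, and let $i\to\infty$. Take for $D$ the set of the $N$ zeros of $z-1$, and put $\omega=dz/(z-1)$. This differential has a simple pole of residue $1$ at each place of $D$.

The divisor $D+(\omega)$ is the different of $F/F_0$ minus the pole divisor of $z$. So it is supported above the ramified places of $F_0$. If such a place $R$ has ramification index $e$, the degrees of the places above it add up to $N\deg R/e=o(N)$.

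Let $A$ be the smallest divisor with $2A\ge D+(\omega)$. Its support avoids $D$. Since $D+(\omega)$ has degree $N+2g-2$, we obtain
$$\deg A=N/2+g+o(N).$$
In the notation of Theorem~\ref{thm:ag}, and using $g\le(\gamma+o(1))N$,
$$\frac12-o(1)\le\frac sN\le\frac12+2\gamma+o(1),\qquad \frac{m_0}N\le\frac32\gamma+o(1).$$
Also $N-s-g\ge(\frac12-3\gamma-o(1))N$, which tends to infinity because $\gamma<1/6$.

So for large $i$ Theorem~\ref{thm:ag} gives a self-dual code $C_i$ of length $n_i\le N+1$ with
$$d(C_i)\ge\Bigl(\frac12-3\gamma-o(1)\Bigr)N .$$
In particular $n_i\to\infty$, and the first assertion holds.

For the second, \eqref{eq:h} gives $h\le(4q)^g$, and $H_2(\frac12+x)\ge1-4x^2$. Hence
\begin{align*}
\frac{\log_2\kappa(C_i)}N
&\ge H_2\Bigl(\frac12+2\gamma\Bigr)-\gamma-\gamma\log_2(4q)-\frac32\gamma\log_2q-o(1)\\
&\ge1-\gamma\Bigl(16\gamma+3+\frac52\log_2q\Bigr)-o(1).
\end{align*}
From $1/6>\gamma\ge1/(2(\sqrt q-1))$ we get $q>16$. Thus $16\gamma+3<6<\frac32\log_2q$, and the right-hand side is at least $1-4\gamma\log_2q-o(1)$. Since $n_i\le N+1$ and $\kappa(C_i)\ge1$, the second assertion follows.
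\end{proof}

\begin{corollary}
Let $\varepsilon>0$. Over every sufficiently large nonprime field there are self-dual codes $C_i$ of lengths $n_i\to\infty$ with $\liminf d(C_i)/n_i>\delta_q$ and $\kappa(C_i)\ge2^{(1-\varepsilon)n_i}$.
\end{corollary}

\begin{proof}
By \eqref{eq:gamma}, $\gamma\log q\to0$ as $q\to\infty$. Hence
$$H_q\Bigl(\frac12-3\gamma\Bigr)=\frac12+\frac{1-o(1)}{\log_2q},$$
so that $\frac12-3\gamma>\delta_q$ for large $q$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
Our proofs are not constructive, and for fixed $q$ we do not determine the optimal exponent. Nor do the results settle whether Euclidean lattices can have exponential kissing number. The usual constructions of lattices from codes do not turn words of minimum weight into shortest vectors \cite{BGS}; see \cite{LK} for lattices in dimension $n$ with kissing number at least $e^{2\sqrt n}$.
\end{remark}

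\begin{thebibliography}{99}

\bibitem{ABV} A. Ashikhmin, A. Barg and S. Vl\u adu\c t, \emph{Linear codes with exponentially many light vectors}, J. Combin. Theory Ser. A \textbf{96} (2001), 396--399.

\bibitem{BBGS} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Galois towers over non-prime finite fields}, Acta Arith. \textbf{164} (2014), 163--179.

\bibitem{BS} A. Bassa and H. Stichtenoth, \emph{Self-dual codes better than the Gilbert--Varshamov bound}, Des. Codes Cryptogr. \textbf{87} (2019), 173--182.

\bibitem{BGS} H. Bennett, A. Golovnev and N. Stephens-Davidowitz, \emph{Difficulties constructing lattices with exponential kissing number from codes}, arXiv:2410.16660.

\bibitem{EHKPWZ} N. D. Elkies, E. W. Howe, A. Kresch, B. Poonen, J. L. Wetherell and M. E. Zieve, \emph{Curves of every genus with many points, II: Asymptotically good families}, Duke Math. J. \textbf{122} (2004), 399--422.

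\bibitem{KL} G. Kalai and N. Linial, \emph{On the distance distribution of codes}, IEEE Trans. Inform. Theory \textbf{41} (1995), 1467--1472.

\bibitem{LK} T. Laarhoven and S. D. Kominers, \emph{A lattice family with kissing numbers $\tau(\mathcal L_n)\ge e^{2\sqrt n}$}, arXiv:2609.13608.

\bibitem{MST} F. J. MacWilliams, N. J. A. Sloane and J. G. Thompson, \emph{Good self dual codes exist}, Discrete Math. \textbf{3} (1972), 153--162.

\bibitem{MS} C. L. Mallows and N. J. A. Sloane, \emph{An upper bound for self-dual codes}, Inform. Control \textbf{22} (1973), 188--200.

\bibitem{Pl} V. Pless, \emph{On the uniqueness of the Golay codes}, J. Combin. Theory \textbf{5} (1968), 215--228.

\bibitem{PP} V. Pless and J. N. Pierce, \emph{Self-dual codes over $GF(q)$ satisfy a modified Varshamov--Gilbert bound}, Inform. Control \textbf{23} (1973), 35--40.

\bibitem{St06} H. Stichtenoth, \emph{Transitive and self-dual codes attaining the Tsfasman--Vl\u adu\c t--Zink bound}, IEEE Trans. Inform. Theory \textbf{52} (2006), 2218--2224.

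\bibitem{St} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Ta} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem{Th} C. Thommesen, \emph{The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound}, IEEE Trans. Inform. Theory \textbf{29} (1983), 850--853.

\bibitem{Zh} S. Zhang, \emph{On the nonexistence of extremal self-dual codes}, Discrete Appl. Math. \textbf{91} (1999), 277--286.

\end{thebibliography}

\end{document}
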